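\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{conjecture}{Yoshida's Conjecture}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}

\begin{document}
\title[A Proof of Yoshida's Conjecture]{A Proof of Yoshida's Conjecture and Its Extension to All Polynomial Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yoshida conjectured in 1989 that the Hamiltonian
\[
H=\frac12\sum_{i=1}^Np_i^2+\sum_{i=0}^N\Phi(q_{i+1}-q_i),\qquad q_0=q_{N+1}=0,
\]
has no meromorphic first integral independent of $H$ when $\Phi(x)=x^k$, $k\ge4$ is even and $N\ge3$ is odd. Maciejewski, Przybylska and Yoshida settled $N=3,5$, and Jahn and Jahnov\'a treated $N\equiv1,3\pmod 6$. We prove the conjecture and remove both the parity restrictions and the homogeneity: the conclusion holds for every $N\ge2$ and every complex polynomial $\Phi$ of degree at least three. This covers the $\alpha$- and $\beta$-chains of Fermi, Pasta, Ulam and Tsingou of any length $N\ge2$. The proof uses plurisubharmonic functions to show that monodromy obstructions survive perturbations which destroy the particular solution.
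\end{abstract}
\maketitle

\section{Introduction}

First integrals confine the trajectories of a Hamiltonian system, and the strongest form of nonintegrability is the absence of any first integral besides the energy. The usual way to prove it is to complexify the system and study the variational equations along a particular solution. This approach goes back to Ziglin \cite{Z}. It was made effective for homogeneous potentials by Yoshida \cite{Y87,Y89} and recast in terms of differential Galois theory by Morales-Ruiz and Ramis \cite{MR}.

The method needs a particular solution and arithmetic information about the eigenvalues along it. Both are hard to obtain for an arbitrary number of degrees of freedom. A basic example is the Fermi--Pasta--Ulam--Tsingou chain with fixed ends,
\begin{equation}\label{H}
H=\frac12\sum_{i=1}^Np_i^2+\sum_{i=0}^N\Phi(q_{i+1}-q_i),\qquad q_0=q_{N+1}=0,
\end{equation}
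where $(\bq,\bp)\in\CC^{2N}$ and $\Phi$ is a polynomial of degree $k$. The following was proposed in \cite{Y89}.

\begin{conjecture}
If $\Phi(x)=x^k$ with $k\ge4$ even, and $N\ge3$ is odd, then \eqref{H} has no additional first integral meromorphic on $\CC^{2N}$.
\end{conjecture}

Yoshida reduced the conjecture to the linear independence over $\mathbb Q$ of certain square roots. Umeno established this independence for $k=4$, and excluded additional analytic integrals of the $\beta$-chain with odd $N$ at low energy (see \cite{U}). Yoshimura \cite{Ym} found that the independence fails for $N=5$, $k=16$. He also proved that a wide class of polynomial lattices is not completely integrable. Maciejewski, Przybylska and Yoshida \cite{MPY} proved the conjecture for $N=3,5$. Jahn and Jahnov\'a \cite{JJ} obtained it for $N\equiv1,3\pmod6$ from a criterion of Costin. For $N\equiv5\pmod6$ they bounded the number of additional integrals by four, and excluded them unless $5k^2-8k+4$ or $13k^2-16k+4$ is a square.

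Our aim is to prove that \emph{for every $N\ge2$ and every complex polynomial $\Phi$ of degree $k\ge3$, the system \eqref{H} has no additional meromorphic first integral}. For homogeneous $\Phi$ we use a criterion that is essentially that of \cite{MPY}. We verify it for Yoshida's solution, and for the other $N$ and $k$ we construct localized solutions whose eigenvalues can be estimated uniformly in $N$.

For general $\Phi$ these solutions do not persist. Passing to the terms of highest weight would handle rational integrals, but a transcendental function has no such terms. We instead extract from a hypothetical integral a positive current that is invariant in the high-energy limit, and show that no such current exists. The two resulting criteria, Propositions \ref{hyp} and \ref{ell}, are stated for general polynomial potentials.

Section \ref{s2} reviews the monodromy test, and Section \ref{s3} collects the facts on plurisubharmonic functions that we need. The main results are proved in Section \ref{s4}.

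Throughout, ``meromorphic'' is meant in the complex sense, a first integral $F$ is \emph{additional} if $dF\wedge dH\not\equiv0$, and $n=N-1$.

\section{The monodromy test: a review of results due to Ziglin, Yoshida and others}\label{s2}

Let $H=\frac12\bp\cdot\bp+V(\bq)+W(\bq)$, where $V$ is a homogeneous polynomial of degree $k\ge3$, $W$ is a polynomial of degree less than $k$, and the dot is the bilinear product. A \emph{Darboux point} is a vector $\bd\ne0$ with $\nabla V(\bd)=\bd$. It is an eigenvector of $V''(\bd)$ with eigenvalue $k-1$. We only use Darboux points at which $V''(\bd)$ has $N$ distinct eigenvalues. Then $\bd\cdot\bd\ne0$, and the other eigenvalues $\lambda_1,\dots,\lambda_n$ have orthonormal eigenvectors $\be_j\perp\bd$.

For $W=0$ the plane $\Pi=\{\bq=\varphi\bd,\ \bp=\dot\varphi\bd\}$ is invariant. It contains the phase curve $\Gamma=\{\frac k2\dot\varphi^2+\varphi^k=1\}$, of energy $E_0=\bd\cdot\bd/k$. The normal variational equations along $\Gamma$ are
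\begin{equation}\label{nve}
\ddot\xi_j=-\lambda_j\varphi^{k-2}\xi_j,\qquad j=1,\dots,n.
\end{equation}
Fix a base point of $\Gamma$ with $\varphi=0$. The monodromy matrices $g_\gamma$ of loops $\gamma$ in $\Gamma$ act on $z=(z_1,\dots,z_n)$, $z_j=(\xi_j,\dot\xi_j)$, and form a group $G\subset\SL^n$, where $\SL=\SL(\CC)$.

Yoshida's substitution $u=\varphi^k$ turns \eqref{nve} into the hypergeometric equation
\begin{equation}\label{hg}
u(1-u)\xi_j''+\Big(\frac{k-1}k-\frac{3k-2}{2k}u\Big)\xi_j'+\frac{\lambda_j}{2k}\xi_j=0 .
\end{equation}
Its exponent differences at $0,1,\infty$ are $1/k$, $1/2$ and
\[
\Delta_j=\frac1{2k}\sqrt{(k-2)^2+8k\lambda_j}.
\]
Call $\Delta$ \emph{exceptional} if $\pm\Delta$ is congruent modulo $\ZZ$ to $\frac12-\frac1k$, to $\frac12$, or to one of
\[
\tfrac13,\tfrac14,\tfrac15,\tfrac25\quad(k=3),\qquad \tfrac13\quad(k=4),\qquad\tfrac13,\tfrac25\quad(k=5).
\]
By the Schwarz--Kimura theorem (\cite{Ki}, \cite[Proposition 4.1]{MPY0}), the projective monodromy group of \eqref{hg} is Zariski dense in $\mathrm{PGL}_2$ unless $\Delta_j$ is exceptional. For even $k$, the values of $\lambda$ with exceptional $\Delta$ are rational, with reduced denominator $1$, $2k$ or (for $k=4$) $72$.

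We call $\bd$ \emph{admissible} if $V''(\bd)$ has distinct eigenvalues, no $\Delta_j$ is exceptional, and $\Delta_i\pm\Delta_j\notin\ZZ$ for $i\ne j$.

When all $\lambda_j$ lie in $(0,1)$, we define $\sigma_j\in(0,1)$ by
\begin{equation}\label{sigma}
\lambda_j=\frac{\sigma_j(2\sigma_j+k-2)}k,\qquad\text{so that}\qquad\Delta_j=\frac{k-2+4\sigma_j}{2k}.
\end{equation}
For even $k$ and distinct eigenvalues, admissibility then means
\begin{equation}\label{adm}
\sigma_j\ne\tfrac12,\qquad\sigma_i+\sigma_j\ne1,\qquad\text{and }\sigma_j\ne\tfrac16,\tfrac56\text{ if }k=4 .
\end{equation}

\begin{lemma}\label{mon}
Let $\bd$ be admissible.
\begin{enumerate}
\item $G$ is Zariski dense in $\SL^n$.
\item If all $\Delta_j$ are nonreal, or if $\cos^2\pi\Delta_j>\sin^2(\pi/k)$ for all $j$, then $G$ contains a \emph{hyperbolic} element, that is, one with no eigenvalue of modulus $1$.
\item If $0<\lambda_j<1$ for all $j$, then after a linear symplectic change of each $z_j$, the group $G$ is a dense subgroup of $K=\mathrm{SU}(2)^n$.
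\end{enumerate}
\end{lemma}

\begin{proof}
The map $u\colon\Gamma\to\CC$ is a branched covering with abelian group $\ZZ_k\times\ZZ_2$. Hence $G$ has finite index in the joint monodromy group $\hat G$ of the equations \eqref{hg} and contains its commutators.

(1) The Zariski closure of $\hat G$ in $\mathrm{PGL}_2^n$ maps onto each factor. By Goursat's lemma, its image in a pair of factors is either everything or the graph of an automorphism, which is inner. In the second case the local monodromies at infinity are projectively conjugate. Then $\cos^2\pi\Delta_i=\cos^2\pi\Delta_j$, which is excluded. A subgroup of a product of perfect groups that maps onto each pair of factors is the whole product (Ribet's lemma, see \cite[\S1.8]{Ka}). Since $\mathrm{PGL}_2^n$ is connected, the claim passes to $G$.

(2) In the first case the local monodromy at infinity has eigenvalue ratios $e^{2\pi i\Delta_j}$, and a power of it lies in $G$. In the second case take the commutator of the local monodromies at $0$ and $1$. By Fricke's trace identity, its $j$-th component has trace $2+4(\cos^2\pi\Delta_j-\sin^2(\pi/k))>2$.

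(3) The Gauss parameters of \eqref{hg} are $a=(k-2+2\sigma_j)/2k$, $b=-\sigma_j/k$ and $c=1-1/k$. They interlace, $0<a<c<b+1<1$, so the monodromy preserves a definite Hermitian form \cite[\S4]{BH}. The closure of $G$ is then a compact subgroup of $K$ with complexification $\SL^n$, so it equals $K$.
\end{proof}

Now let $W$ be arbitrary. The scaling $(\bq,\bp)\mapsto(\varepsilon^{2}\bq,\varepsilon^{k}\bp)$ maps the phase curves of $H$ to those of
\[
H_\varepsilon=\tfrac12\bp\cdot\bp+V(\bq)+\varepsilon^{2k}W(\varepsilon^{-2}\bq).
\]
This is a polynomial in $\varepsilon$ whose last term vanishes at $\varepsilon=0$. Near the base point, $\Sigma_\varepsilon=\{\bq\cdot\bd=0,\ H_\varepsilon=E_0\}$ is a transversal to the flow in the energy level, with coordinates $z_j=(\bq\cdot\be_j,\bp\cdot\be_j)$. A loop $\gamma$ in $\Gamma$ determines a path in complex time. Following the flow along this path and adjusting the final time gives a symplectic return map $h_\gamma(z,\varepsilon)$ of $\Sigma_\varepsilon$. It is holomorphic near $(0,0)$, with $h_\gamma(0,0)=0$ and $D_zh_\gamma(0,0)=g_\gamma$.

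Let $F$ be an additional meromorphic first integral. The poles of $F$ together with the zeros of $dF\wedge dH$ form a proper analytic set, which contains open pieces of at most countably many energy levels. Hence, for all but countably many small $\varepsilon\neq0$, the rescaled $F$ restricts to a nonconstant meromorphic function $f_\varepsilon$ on $\Sigma_\varepsilon$, and
\begin{equation}\label{inv}
f_\varepsilon(h_\gamma(z,\varepsilon))=f_\varepsilon(z).
\end{equation}
If $F$ is meromorphic on $\CC^{2N}$, then $f_\varepsilon$ is defined on a ball independent of $\varepsilon$.

\begin{lemma}[Ziglin \cite{Z}]\label{zig}
Let a meromorphic germ $f$ at $0\in\CC^{2n}$ be invariant under holomorphic germs that fix $0$ and whose linear parts generate a Zariski dense subgroup of $\SL^n$. Then $f$ is constant.
\end{lemma}

\begin{proof}
Otherwise, after subtracting a constant from $f$, the quotient of the lowest-order terms of its numerator and denominator is a nonconstant rational invariant of $\SL^n$. But $\SL^n$ has the dense orbit $(\CC^2\setminus0)^n$.
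\end{proof}

For $W\ne0$ the maps $h_\gamma(\cdot,\varepsilon)$ need not have a common fixed point, so this lemma is not enough.

\section{Plurisubharmonic functions: a brief review}\label{s3}

General references are \cite{Ho,JP}. We write psh for plurisubharmonic. The \emph{mass} of a psh function $v$ on a set is the integral of its Laplacian over that set. It dominates the coefficients of the closed positive current $dd^cv$. A domain is \emph{balanced} if it is stable under $z\mapsto tz$ for $|t|\le1$.

\begin{itemize}
\item[(P1)] If psh functions on a domain are uniformly bounded above and have nonnegative maxima on a fixed compact set, then their masses are locally bounded. A psh function bounded above on $\CC^m$ is constant. Every closed positive $(1,1)$-current on $\CC^m$ is $dd^cv$ with $v$ psh.
\item[(P2)] Sublevel sets of psh functions on $\CC^m$ are pseudoconvex, and so is the interior of an intersection of pseudoconvex open sets. If $\chi$ is the Minkowski functional of a balanced pseudoconvex domain other than $\CC^m$, then $\log\chi$ is psh.
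\item[(P3)] A pseudoconvex Reinhardt domain containing $0$ is complete and logarithmically convex.
\item[(P4)] (Siu \cite{S}.) If $v\not\equiv-\infty$ is psh and $\alpha>0$, the points $w$ at which the Lelong number $\liminf_{z\to w}v(z)/\log|z-w|$ is at least $\alpha$ form a proper analytic set.
\end{itemize}

The next fact goes back to Oka; see \cite{FS}. We include a proof of the form we use.

\begin{lemma}\label{oka}
Let $v_\nu$ be psh on balls exhausting $\CC^m$. The set of points having a neighbourhood on which the masses of $v_\nu$ are bounded is pseudoconvex.
\end{lemma}

\begin{proof}
Local boundedness of masses is invariant under biholomorphisms. By Hartogs' criterion, it suffices to pass from a figure $\mathcal H=\{|z'|<r\}\cup\{|z_m|>1-r\}$ in the unit polydisc to the whole polydisc.

Averaging over the torus does not change the mass of a Reinhardt set. So let $v_\nu=\psi_\nu(\log|z_1|,\dots,\log|z_m|)$, with $\psi_\nu(t)$ convex and nondecreasing in each variable. Let $\tilde\psi_\nu\ge\psi_\nu$ be its convolution with a fixed even kernel of small support, and shrink $\mathcal H$ accordingly. The second derivatives of $\tilde\psi_\nu$ are locally bounded over $\mathcal H$. The first derivatives are bounded at a point $t^0$ over $\{|z'|<r\}$, because by Jensen's formula $\partial\psi_\nu/\partial t_j$ is the Riesz mass of $v_\nu$ on a disc parallel to the $z_j$-axis.

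Normalize $\tilde\psi_\nu(t^0)=0$. Integration along paths shows that $\tilde\psi_\nu$ is locally bounded over $\mathcal H$. By monotonicity, $v_\nu$ is uniformly bounded above on a polydisc of radius as close to $1$ as we wish, and (P1) applies.
\end{proof}

\section{Main results}\label{s4}

After multiplying $\bq$ and $\bp$ by a constant, we may assume that $\Phi$ has leading coefficient $1/k$. Then
\[
V=\frac1k\sum_{i=0}^Nr_i^k,\qquad r_i=q_{i+1}-q_i=\ba_i\cdot\bq .
\]
Any $N$ of the vectors $\ba_i$ are independent. Their Gram matrix is tridiagonal, with diagonal $(1,2,\dots,2,1)$ and off-diagonal entries $-1$. If $\nabla V(\bq)=\kappa\bq\ne0$, then a multiple $\bd$ of $\bq$ is a Darboux point, and
\[
V''(\bd)=\frac{k-1}\kappa M,\qquad M=\sum_ir_i^{k-2}\ba_i\ba_i^{T}.
\]
If $\bq$ is real and all $r_i\ne0$, then $M$ is a Jacobi matrix and its eigenvalues are distinct.

We begin with the solution considered in \cite{Y89,JJ}.

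\begin{proposition}\label{oddN}
For odd $N\ge3$ and even $k\ge4$, the Darboux point proportional to $(1,0,-1,0,\dots,\pm1)$ is admissible. If $N=3$ and $k\ge6$, then $G$ contains a hyperbolic element.
\end{proposition}

\begin{proof}
Here $r_i=\pm1$ and $\kappa=2$. The eigenvalues other than $k-1$ are $(k-1)(2-c)/2$, where $c$ runs over the nonzero numbers $2\cos\frac{j\pi}{N+1}$, $1\le j\le N$. Each $c$ is an algebraic integer with all conjugates in $(-2,2)$. A rational eigenvalue therefore has $c=\pm1$ and reduced denominator $2$. So no $\Delta_j$ is exceptional.

Suppose that $\pm\Delta_i\pm\Delta_j=\ell\in\ZZ$ with $i\ne j$. Then $\ell\ne0$, and we may take $\ell>0$. Let $c,c'$ correspond to $i,j$, and put $\delta=c-c'$, $\tau=c+c'$. Since $(2k\Delta_i)^2=(3k-2)^2-4k(k-1)c$, eliminating the square roots gives
\begin{equation}\label{link}
(k-1)^2\delta^2=\ell^2\big[(3k-2)^2-k^2\ell^2-2k(k-1)\tau\big].
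\end{equation}
This equation and the inequality $|\delta|+|\tau|<4$ hold for all conjugates of $(\delta,\tau)$. Reduction modulo $k-1$ shows that $k-1$ divides $\ell^2(\ell^2-1)$. The right side of \eqref{link} is nonnegative, so $k^2\ell^2<17k^2-20k+4$. Thus $\ell\le4$, and $\ell=4$ requires $k\ge20$, whereas the odd divisors of $240$ are at most $15$. Three cases remain.

\emph{First case: $\ell=1$.} Then $(k-1)\delta^2=4(2k-1)-2k\tau$. As $k-1$ is odd, $\tau=2-(k-1)y$ with $y$ an algebraic integer, and $\delta^2=4+2ky$. If $y=0$, then $|\delta|+|\tau|=4$. Otherwise some conjugate has $|y|\ge1$. For $y\le-1$ we get $\delta^2<0$, and for $y\ge1$ we get $|\delta|+|\tau|\ge\sqrt{12}+1>4$. All of these are impossible.

\emph{Second case: $\ell=2$, $k=4$.} Then $3\delta^2=48-32\tau$, so $\tau=3y$ and $\delta^2=16-32y$ with $y$ an algebraic integer. Both $y=0$ and $|y|\ge1$ contradict $0\le\delta^2<16$.

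\emph{Third case: $\ell=3$, $k\in\{4,10\}$.} For $k=10$ we get $9\delta^2+180\tau=-116$, although $9\nmid116$. For $k=4$ we get $0\le\delta^2=-44-24\tau<(4+\tau)^2$. Then all conjugates of the algebraic integer $\tau+2$ lie in $(0,\frac16]$, which is impossible.

Finally, for $N=3$ and $k\ge6$ the eigenvalues $(k-1)(1\mp1/\sqrt2)$ lie in $(1,k-1)$ and $(k+2,3k-2)$. The two $\Delta_j$ are then at distance less than $\frac12-\frac1k$ from $1$ and $2$ respectively, and Lemma \ref{mon}(2) applies.
\end{proof}

\begin{proposition}\label{oddk}
If $k$ is odd and $N\ge2$, or if $(N,k)=(3,4)$, there is an admissible Darboux point for which $G$ contains a hyperbolic element.
\end{proposition}

\begin{proof}
Let $k$ be odd. For $t>0$ put $q_N=s_N=t$ and
\[
s_{i-1}=(s_i^{k-1}+q_i)^{1/(k-1)},\qquad q_{i-1}=q_i+s_{i-1},\qquad i=N,\dots,2 .
\]
Then $r_0=q_1$ and $r_i=-s_i$ for $i\ge1$. The equation $\nabla V(\bq)=\bq$ reduces to $q_1^{k-1}-s_1^{k-1}-q_1=0$. The left side is negative for small $t$ and is asymptotic to $(N^{k-1}-1)t^{k-1}$ as $t\to\infty$, so it has a zero.

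At this zero, $M$ is negative definite on $\ba_0^\perp$, so $\lambda_1,\dots,\lambda_n$ are negative and distinct. Each $\Delta_j$ lies in $[0,\frac12-\frac1k)$ or is purely imaginary. Such numbers are not exceptional. The numbers $\Delta_i\pm\Delta_j$ are nonzero and have real part in $(-1,1)$. Also $\cos\pi\Delta_j>\sin(\pi/k)$, so Lemma \ref{mon}(2) applies.

Now let $(N,k)=(3,4)$. The vector $\bq=(1,1-t,1)$ satisfies $\nabla V(\bq)=(1+t^3)\bq$ when $t^4-3t^3+t-1=0$, and then
\[
\lambda_1=\frac{3(1+t^2)}{1+t^3},\qquad\lambda_2=\frac{3t^2(3-t)}{1+t^3}.
\]
The quartic is irreducible modulo $3$, and modulo $7$ it has exactly one root, which is simple. So its Galois group is $S_4$, and $\mathbb Q(t)$ has no quadratic subfield. The quartic has one negative root, one positive root $t_+\in(\frac52,3)$, and two nonreal roots.

Take $t$ nonreal. Since $t$ has degree four, $\lambda_1$ and $\lambda_2$ are distinct and irrational. Each therefore generates $\mathbb Q(t)$, so both $\Delta_j$ are nonreal. A relation $\Delta_1\pm\Delta_2\in\ZZ$ would hold also at the conjugate root $t_+$. There $1<\lambda_1<3$ and $0<\lambda_2<1$, so $\frac14<\Delta_2<\frac34<\Delta_1<\frac54$, and no such relation holds. Lemma \ref{mon}(2) completes the proof.
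\end{proof}

For even $k$ and longer chains we use a localized mode of the type described by Page \cite{P}.

\begin{proposition}\label{evenk}
Let $k\ge4$ be even and $N\ge4$. There is a real admissible Darboux point with all $r_i\ne0$ and $1>\lambda_1>\dots>\lambda_n>0$. It satisfies $\sigma_j+\sigma_l+\sigma_m\ne1$ for all $j\le l\le m$, except possibly when $k=4$ and $j=l=2<m$. For $N=4$ it can be chosen with $r_i=r_{4-i}$.
\end{proposition}

\begin{proof}
Renumber the bonds by $i=-2,\dots,N-2$ and put $r_i=(-1)^is_i$ with $s_0=1$. Let $c_i=\ba_i\cdot\ba_i$ and $s_{-3}=s_{N-1}=0$. Suppose that
\begin{equation}\label{fix}
s_i=\frac{s_{i-1}^{k-1}+c_is_i^{k-1}+s_{i+1}^{k-1}}\kappa\quad(i\ne0),\qquad\kappa=2+s_{-1}^{k-1}+s_1^{k-1}.
\end{equation}
Then $\bq=\kappa^{-1}\sum r_i^{k-1}\ba_i$ satisfies $\ba_i\cdot\bq=r_i$ and $\nabla V(\bq)=\kappa\bq$. We solve \eqref{fix} in the box
\[
\underline s\le s_{\pm1}\le\overline s,\qquad0\le s_{\pm2}\le\hat s,\qquad0\le s_i\le10^{-i}\quad(i\ge3),
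\]
with the constants in the upper part of the following table.
\[
\begin{array}{c|c|c|c}
&k=4&k=6&k\ge8\\\hline
\underline s&0.578&0.51&0\\
\overline s&0.588&0.52&0.52\\
\hat s&0.087&0.02&0.02\\\hline
\lambda_1&(0.832,\,0.889)&(0.325,\,0.354)&<0.14\\
\lambda_2&(0.348,\,0.374)&(0.157,\,0.171)&<0.14\\
\lambda_j,\ j\ge3&<0.0191&<10^{-5}&<0.14\\\hline
\sigma_1&(0.88,\,0.925)&(0.405,\,0.44)&<0.19\\
\sigma_2&(0.47,\,0.5)&(0.21,\,0.24)&<0.19\\
\sigma_j,\ j\ge3&<0.037&<10^{-4}&<0.19
\end{array}
\]

For $i=\pm1$ the right side of \eqref{fix} increases with $s_i$ and decreases with $s_{-i}$. The bounds for $i=\pm1,\pm2$ are therefore preserved if
\begin{gather*}
\frac{1+2\underline s^{k-1}}{2+\underline s^{k-1}+\overline s^{k-1}}\ge\underline s,\qquad
\frac{1+2\overline s^{k-1}+\hat s^{k-1}}{2+\underline s^{k-1}+\overline s^{k-1}}\le\overline s,\\
\frac{\overline s^{k-1}+2\hat s^{k-1}+10^{-9}}{2+2\underline s^{k-1}}\le\hat s .
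\end{gather*}
The left sides are $0.5784\ldots$, $0.5872\ldots$, $0.0857\ldots$ for $k=4$, and $0.5157\ldots$, $0.5191\ldots$, $0.0183\ldots$ for $k=6$. For $k\ge8$ the inequalities follow from $0.52^7<0.011$. The bound for $i=3$ is preserved because $\hat s^3<10^{-3}$, and those for $i\ge4$ because $2\cdot10^{3-3i}\le10^{-i}$.

Brouwer's theorem now gives a solution, and \eqref{fix} shows inductively that all $s_i>0$. For $N=4$ we apply the theorem to the part of the box where $s_i=s_{-i}$.

Let $\theta_0>\dots>\theta_n>0$ be the eigenvalues of $M$. Let $\underline w,\overline w,\hat w$ be the $(k-2)$-th powers of $\underline s,\overline s,\hat s$. Write $M=M_0+M_1$, where $M_0$ collects the bonds $|i|\le1$. Then $0\le M_1\le\epsilon:=2\hat w+4\cdot10^{-3(k-2)}$. If the weights $s_{\pm1}^{k-2}$ both equal $w$, the nonzero eigenvalues of $M_0$ are
\[
1+w+\sqrt{1+w^2},\qquad2w,\qquad\mu(w)=1+w-\sqrt{1+w^2}.
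\]
The min-max principle gives
\begin{gather*}
2\underline w\le\theta_1\le2\overline w+\epsilon,\qquad\theta_j\le\epsilon\quad(j\ge3),\\
\mu(\underline w)\le\theta_2\le\mu(\overline w)+\tfrac54\hat w .
\end{gather*}
For the last upper bound, estimate the bonds $\pm2$ by $(a-b)^2\le\frac54a^2+5b^2$, where $a$ belongs to the inner particle. This bounds $M$ by a block diagonal matrix. One block is $M_0+\frac54\hat w$, on the four particles involved in $M_0$. The other has norm at most $3\epsilon<\mu(\overline w)$.

The eigenvalue $\kappa>2$ must be $\theta_0$, so $\lambda_j=(k-1)\theta_j/\kappa$. Using $2+2\underline s^{k-1}\le\kappa\le2+2\overline s^{k-1}$ and \eqref{sigma}, we obtain the rest of the table, and \eqref{adm} follows.

It remains to check the triple sums. For $k\ge8$ they are all less than $1$. For $k=6$ we have $3\sigma_1>2\sigma_1+\sigma_2>1.02$, and the other sums are less than $0.92$. For $k=4$, a sum with at least two indices $\ge3$ is less than $0.925+0.074<1$. The remaining sums, apart from $2\sigma_2+\sigma_m$ with $m\ge3$, exceed $1.35$.
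\end{proof}

These propositions already settle the homogeneous chain.

\begin{theorem}\label{hom}
Let $N\ge2$, $k\ge3$ and $\Phi(x)=cx^k$ with $c\ne0$. There is an invariant plane $\Pi$ such that \eqref{H} has no additional first integral meromorphic in a connected neighbourhood of $\Pi$. For odd $N$ and even $k$, one can take the plane on which $\bq$ and $\bp$ are proportional to $(1,0,-1,0,\dots,\pm1)$.
\end{theorem}

\begin{proof}
Propositions \ref{oddN}--\ref{evenk} give an admissible Darboux point unless $N=2$ and $k$ is even. In that case $\bq=(1,-1)$ gives $\lambda_1=(k-1)/(1+2^{k-1})<(k-1)/2k$, so $\sigma_1<\frac12$. For $k=4$ we have $\lambda_1=\frac13$, so $\sigma_1\ne\frac16$. Thus this point is admissible too. Since $W=0$, the maps $h_\gamma$ do not depend on $\varepsilon$ and fix $0$. Now \eqref{inv} contradicts Lemmas \ref{mon}(1) and \ref{zig}.
\end{proof}

We turn to lower-order terms. Up to the end of the proof of Proposition \ref{ell}, $V$ and $W$ are arbitrary as in Section \ref{s2}, and $\bd$ is admissible. Suppose that $F$ is an additional first integral meromorphic on $\CC^{2N}$. Choose $\varepsilon_\nu\to0$ with $f_{\varepsilon_\nu}$ nonconstant, and put
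\[
\rho_\nu=|\varepsilon_\nu|^{1/3},\qquad f_\nu(z)=f_{\varepsilon_\nu}(\rho_\nu z),\qquad h_{\gamma,\nu}(z)=\rho_\nu^{-1}h_\gamma(\rho_\nu z,\varepsilon_\nu).
\]
These are defined on balls exhausting $\CC^{2n}$. Call an automorphism of $\CC^{2n}$ a \emph{limit symmetry} if it is a locally uniform limit of holomorphic maps $A_\nu$ with $f_\nu\circ A_\nu=f_\nu$. Since $h_{\gamma,\nu}\to g_\gamma$, every element of $G$ is a limit symmetry.

\begin{lemma}\label{lim}
There is a pseudoconvex open set $\Omega\ni0$ invariant under all limit symmetries. If $\Omega=\CC^{2n}$, there is a psh function $v$ on $\CC^{2n}$ such that $dd^cv$ is nonzero and invariant under all limit symmetries.
\end{lemma}

\begin{proof}
Write $f_\nu=a_\nu/b_\nu$ with holomorphic functions that are coprime at every point. The function $\log(|a_\nu|^2+|b_\nu|^2)$ is psh and is not pluriharmonic on any open set. Let $v_\nu$ be its positive multiple with mass $1$ on the closed unit ball. The current $dd^cv_\nu$ is preserved by every local biholomorphism that preserves $f_\nu$.

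Let $\Omega$ be the set in Lemma \ref{oka}. It contains the unit ball. If $A=\lim A_\nu$ is a limit symmetry, then near each point the maps $A_\nu$ and their inverses converge with all derivatives. So the masses are bounded near $z$ if and only if they are bounded near $A(z)$.

If $\Omega=\CC^{2n}$, a subsequence of $dd^cv_\nu$ converges weakly. The limit is invariant under every limit symmetry and has mass at least $1$ on the closed unit ball. By (P1) it has a potential $v$.
\end{proof}

\begin{proposition}\label{hyp}
If $\bd$ is admissible and $G$ contains a hyperbolic element, then for every $W$ there is no additional first integral meromorphic on $\CC^{2N}$.
\end{proposition}

\begin{proof}
The commutator subgroup $G'$ is also Zariski dense, and it too contains a hyperbolic element. Indeed, diagonalize a hyperbolic $g\in G$, and choose $g'\in G$ whose components all have nonzero off-diagonal entries. If $a^{\pm1}$ are the eigenvalues of a component of $g$, the corresponding component of $[g^l,g']$ has trace $2-g'_{12}g'_{21}(a^l-a^{-l})^2$. This tends to infinity with $l$.

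We claim that the only $G'$-invariant balanced pseudoconvex domain is $\CC^{2n}$. Suppose there is another one, and let $\chi$ be its Minkowski functional. It is $G'$-invariant and $\chi(z)\le C|z|$. Let $g\in G'$ be hyperbolic, and let $w$ be a vector each of whose $n$ components is a contracting eigenvector of $g$. Then $|g^lw|\le C\theta^l$ for some $\theta<1$. If $|z-w|\le(\theta/\|g\|)^l$, then
\[
\chi(z)=\chi(g^lz)\le C'\theta^l .
\]
Hence $\chi(z)\le C''|z-w|^\alpha$ near $w$, for some $\alpha>0$.

By (P2) and (P4), the points where $\log\chi$ has Lelong number at least $\alpha$ form a proper analytic set containing $w$. This set is a cone, hence algebraic. It is invariant under $G'$, hence under $\SL^n$. But the $\SL^n$-orbit of $w$ is dense. This contradiction proves the claim.

Now suppose that $F$ exists. The interior of $\bigcap_{0<|t|\le1}t^{-1}\Omega$ is a $G'$-invariant balanced pseudoconvex domain, so $\Omega=\CC^{2n}$. Average the function $v$ of Lemma \ref{lim} over the rotations $z\mapsto e^{i\vartheta}z$. They commute with $G$, so $dd^cv$ remains nonzero and $G$-invariant.

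For $g\in G$, the function $v\circ g-v$ is pluriharmonic and rotation invariant, hence constant. This constant is additive in $g$, so it vanishes on $G'$. For $c>v(0)$ the claim applies to $\{v<c\}$. Thus $v$ is bounded above and therefore constant, a contradiction.
\end{proof}

When $G\subset K$, balls are invariant and this argument fails. We then use the second variational equation, as is done for Liouville integrability in \cite{MRS,C}.

Write $\bq=\varphi\bd+\sum\xi_j\be_j$ and $V_{jlm}=V'''(\bd)(\be_j,\be_l,\be_m)$. For $\varepsilon=0$, the coordinate $\varphi$ and the return time deviate from their values on $\Gamma$ by $O(|z|^2)$. This affects $\xi_j$ and $\dot\xi_j$ only at order three. Variation of constants therefore gives
\begin{equation}\label{jet}
h_\gamma(z,\varepsilon)=g_\gamma\big(z+X_{\beta_\gamma}(z)\big)+O(|z|^3+|\varepsilon|),
\end{equation}
where $X_B$ denotes the Hamiltonian vector field of $B$, and
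\[
\beta_\gamma(z)=\frac16\sum_{j,l,m}V_{jlm}\int_\gamma\varphi^{k-3}\xi_j\xi_l\xi_m\,dt .
\]
Here the $\xi_j$ solve \eqref{nve} with initial data $z$. If $\gamma\delta$ denotes $\delta$ followed by $\gamma$, then $\beta_{\gamma\delta}=\beta_\gamma\circ g_\delta+\beta_\delta$.

The space $\mathcal S$ of cubic forms is the direct sum of the subspaces $\mathcal S_{jlm}$, indexed by unordered triples and spanned by products of coordinates of $z_j$, $z_l$ and $z_m$.

\begin{lemma}\label{cob}
Let $k\ge4$ and $0<\lambda_i<1$ for all $i$. If $V_{jlm}\ne0$ and $\sigma_j+\sigma_l+\sigma_m\ne1$, there is no $B\in\mathcal S_{jlm}$ such that the $\mathcal S_{jlm}$-component of $\beta_\gamma$ equals $B\circ g_\gamma-B$ for all $\gamma$.
\end{lemma}

\begin{proof}
Suppose that $B$ exists. Let $\eta_1,\eta_2,\eta_3$ be arbitrary solutions of the equations \eqref{nve} with indices $j,l,m$. Use a suitable multiple of the polarization of $B$ as the constant of integration in $P=\int\varphi^{k-3}\eta_1\eta_2\eta_3\,dt$. Then
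\[
P=\sum_{I\subset\{1,2,3\}}P_I\prod_{i\in I}\dot\eta_i\prod_{i\notin I}\eta_i,\qquad\dot P=\varphi^{k-3}\eta_1\eta_2\eta_3,
\]
with coefficients $P_I$ that are single-valued and holomorphic on $\Gamma$.

The equations for $\varphi$ and $\eta_i$ are invariant under $t\mapsto-t$ and under $(\varphi,t)\mapsto(\zeta\varphi,\zeta t)$ with $\zeta^k=1$. These maps multiply $\varphi^{k-3}dt$ by $-1$ and by $\zeta^{-2}$. After averaging we may assume that they act in the same way on $P$. This means that $P_I=m_{|I|}A_I(\varphi^k)$, where $A_I$ is entire and
\[
m_0=\dot\varphi\varphi^{k-2},\qquad m_1=\varphi^{k-1},\qquad m_2=\dot\varphi,\qquad m_3=\varphi .
\]

Let $\varphi\to\infty$ in a sector. Then $m_s$ has order $\varphi^{1+(3-s)(k-2)/2}$. By \eqref{hg} and \eqref{sigma}, the equation with parameter $\sigma$ has solutions $\eta^+$ and $\eta^-$ of orders $\varphi^\sigma$ and $\varphi^{1-k/2-\sigma}$, with Wronskian $1$. A time derivative raises these exponents by $(k-2)/2$. On a triple of such solutions whose exponents sum to $e$,
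\[
P=\mathrm{const}+O\big(|\varphi|^{k/2-2+e}\log|\varphi|\big).
\]

Solve these eight relations for $P_I$. The value of $P$ on each triple is multiplied by $\pm\prod_{i\in I}\eta_i^\mp\prod_{i\notin I}\dot\eta_i^\mp$, formed from the complementary triple, whose exponents sum to $e'=3-3k/2-e$. Therefore $A_I(\varphi^k)$ is a sum of eight terms
\[
c\,\varphi^{e'-1}(1+o(1))+O\big(|\varphi|^{-k}\log|\varphi|\big).
\]
Unless the complementary triple has all signs $+$, we have $e'<3-k/2\le1$. Hence
\[
A_I(\varphi^k)=c\,\varphi^{\sigma_j+\sigma_l+\sigma_m-1}(1+o(1))+o(1).
\]
The exponent is less than $k$, so $A_I$ is constant by Liouville's theorem. The exponent is nonzero, so this constant is $0$. Thus $P=0$, which is absurd.
\end{proof}

In the next proof, flows arise as limits of long compositions of return maps. This idea is familiar from the theory of holomorphic pseudogroups \cite{N,LR}. The choice of the loops follows Blackwell's approachability argument \cite{B}.

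\begin{proposition}\label{ell}
Let $k\ge4$, and let $\bd$ be admissible with $0<\lambda_j<1$ for all $j$. Suppose that for each $j$ there are $l,m$ with
\begin{equation}\label{coup}
V_{jlm}\ne0\qquad\text{and}\qquad\sigma_j+\sigma_l+\sigma_m\ne1 .
\end{equation}
Then for every $W$ there is no additional first integral meromorphic on $\CC^{2N}$.
\end{proposition}

\begin{proof}
Suppose that $F$ exists. Use symplectic coordinates $z_j=(x_j,y_j)$ in which $G$ is dense in $K$. Regard $\mathcal S$ as a real vector space with a $K$-invariant scalar product.

\emph{First step: the convex hull of the forms $\beta_\gamma$.} The affine isometries $B\mapsto B\circ g_\delta+\beta_\delta$ permute the forms $\beta_\gamma$. So the recession cone $\mathcal B$ of their closed convex hull is invariant under $G$, hence under $K$. Since $-1\in K$ acts on $\mathcal S$ by $-1$, the cone $\mathcal B$ is a subspace. The $\mathcal S_{jlm}$ are pairwise nonisomorphic irreducible representations of $K$. They have odd degree, so they are of quaternionic type and remain irreducible over $\mathbb R$. Thus $\mathcal B$ is a sum of some of them.

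Modulo $\mathcal B$ the convex hull is bounded, so the induced action fixes its circumcentre. Hence there is a cubic form $B_0$ with
\[
\beta_\gamma+B_0\circ g_\gamma-B_0\in\mathcal B\qquad\text{for all }\gamma .
\]
By Lemma \ref{cob}, $\mathcal B$ contains $\mathcal S_{jlm}$ whenever \eqref{coup} holds.

Conjugating the return maps by $z\mapsto z-X_{B_0}(z)$ replaces $\beta_\gamma$ in \eqref{jet} by the displayed form. We make this change of coordinates before defining $f_\nu$ and $h_{\gamma,\nu}$. It alters the $\beta_\gamma$ by bounded amounts, so it does not affect the recession cone. The convex hull of the new $\beta_\gamma$ is therefore dense in $\mathcal B$, and being convex it equals $\mathcal B$.

\emph{Second step: shears as limit symmetries.} Fix $j$, take $l,m$ as in \eqref{coup}, and put $B=x_jx_lx_m\in\mathcal B$. The time-one map of $X_B$ is the shear
\[
T_j(x,y)=(x,\ y-\partial B/\partial x).
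\]
Choose finitely many loops such that the convex hull of their forms $\beta_\gamma$ contains the $K$-orbit of $B$. We select $\gamma_1,\gamma_2,\dots$ among them inductively. Write
\[
R_i=g_{\gamma_i}\cdots g_{\gamma_1},\qquad B_i=\beta_{\gamma_i}\circ R_{i-1},\qquad D_i=B_1+\dots+B_i-iB\qquad(i\ge1),
\]
with $R_0=1$ and $D_0=0$. The form $B$ is a convex combination of the possible values of $B_i$, so we can arrange $\langle B_i-B,D_{i-1}\rangle\le0$. Then $|D_i|^2\le|D_{i-1}|^2+C$, and so $D_i=O(\sqrt i)$.

Let $\rho=\rho_\nu$ and $L=\lfloor1/\rho\rfloor$. By \eqref{jet} and the compactness of $K$,
\[
R_i^{-1}h_{\gamma_i,\nu}(R_{i-1}z)=z+\rho X_{B_i}(z)+O(\rho^2),
\]
uniformly in $i$ and locally uniformly in $z$. Group the first $L$ of these maps into blocks of length $\lfloor\rho^{-2/3}\rfloor$, and put $\tau=\rho\lfloor\rho^{-2/3}\rfloor\sim\rho^{1/3}$. The composition of a full block is $z+\tau X_B(z)+O(\rho^{1/2})$, and the last incomplete block is $z+O(\tau)$. This is an Euler scheme for $X_B$ with step $\tau$ and local error $o(\tau)$. Hence
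\[
R_L^{-1}\circ h_{\gamma_L,\nu}\circ\dots\circ h_{\gamma_1,\nu}\longrightarrow T_j
\]
locally uniformly. Along a subsequence $R_L$ tends to some $R\in K$, and then $R\circ T_j$ is a limit symmetry. We pass to a subsequence that works for all $j$.

\emph{Third step: invariant domains.} Let $D\ni0$ be a pseudoconvex domain invariant under $K$ and all $T_j$. Membership in $D$ depends only on the norms $|z_i|$, so (P3) applies. Take a point of $D$ with $y=0$ and all $x_i=a>0$. Its iterates under $T_j$ have $|z_i|\ge a$ for all $i$, and $|z_j|\to\infty$. Completeness and logarithmic convexity now give $D=\CC^{2n}$.

Apply Lemma \ref{lim}. An open set or a current invariant under $G$ is invariant under its closure $K$. So the objects given by the lemma are invariant under $K$ and all $T_j$. Taking for $D$ the component of $\Omega$ containing $0$, we get $\Omega=\CC^{2n}$.

Average $v$ over $K$. This leaves $dd^cv$ unchanged and makes $v$ a function of the $|z_i|$. The function $v\circ T_j-v$ is pluriharmonic and invariant under $(x,y)\mapsto(e^{i\vartheta}x,e^{2i\vartheta}y)$, so it is constant. The map $y\mapsto-y$ preserves $v$ and conjugates $T_j$ to $T_j^{-1}$, so the constant is $0$.

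Finally, take for $D$ the component of $\{v<c\}$ containing $0$, where $c>v(0)$. We find that $v$ is bounded above and therefore constant, a contradiction.
\end{proof}

We return to the chain and verify \eqref{coup}.

\begin{lemma}\label{rank}
At the Darboux point of Proposition \ref{evenk}, for each $j$ there are $l,m$ satisfying \eqref{coup}.
\end{lemma}

\begin{proof}
The symmetric matrix $A=V'''(\bd)(\be_j,\cdot,\cdot)$ is a nonzero multiple of $\sum_ir_i^{k-3}\omega_i\ba_i\ba_i^T$, where $\omega_i=\ba_i\cdot\be_j$. The equation $M\be_j=\theta_j\be_j$ gives a three-term recurrence for the $N+1$ numbers $\omega_i$, with nonzero off-diagonal coefficients. So the first and last of them are nonzero, and no two consecutive ones vanish. At least $\lceil N/2\rceil+1$ of them are therefore nonzero.

If some $\omega_i$ vanishes, the rank of $A$ is the number of nonzero $\omega_i$. Otherwise it is at least $N-1$. Hence $\operatorname{rank}A\ge3$, and $\operatorname{rank}A\ge4$ for $N\ge5$.

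Suppose that \eqref{coup} fails for all $l,m$, and write $A$ in the basis $\bd,\be_1,\dots,\be_n$. By Euler's identity, $A\bd=(k-2)\lambda_j\be_j$. By Proposition \ref{evenk}, all nonzero entries of $A$ then lie in the row and column of $\be_j$, except possibly $V_{j22}$ when $k=4$ and $j\ge3$. Thus $\operatorname{rank}A\le3$, and $\operatorname{rank}A\le2$ if this extra entry is absent.

Only the case $N=k=4$, $j=3$, $V_{322}\ne0$ remains. Here the reflection $q_i\mapsto-q_{5-i}$ preserves $V$ and $\bd$, so it maps each $\be_i$ to $\pm\be_i$. Its $(-1)$-eigenspace has dimension two and $M_0$ has rank one there, so this space contains $\be_3$. Hence $V_{322}=0$, a contradiction.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
Let $N\ge2$, and let $\Phi$ be any complex polynomial of degree $k\ge3$. Then \eqref{H} has no additional first integral meromorphic on $\CC^{2N}$. If $N\ge3$ or $k$ is odd, this remains true when any polynomial in $\bq$ of degree less than $k$ is added to $H$.
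\end{theorem}

\begin{proof}
If $k$ is odd or $N=3$, combine Propositions \ref{oddN} and \ref{oddk} with Proposition \ref{hyp}. If $k$ is even and $N\ge4$, combine Proposition \ref{evenk} and Lemma \ref{rank} with Proposition \ref{ell}.

Let $N=2$ and $k$ be even, and use the Darboux point from the proof of Theorem \ref{hom}. The plane $q_2=-q_1$, $p_2=-p_1$ is invariant for every $\Phi$, so $h_\gamma(0,\varepsilon)=0$. A subgroup of $\SL$ is Zariski dense if and only if it acts irreducibly on $\mathrm{Sym}^6\CC^2$, since irreducible representations of proper algebraic subgroups have dimension at most six. By Burnside's theorem, finitely many $g_\gamma$ span the endomorphisms of this space. The corresponding matrices $D_zh_\gamma(0,\varepsilon)$ still do so for small $\varepsilon$. Then \eqref{inv} contradicts Lemma \ref{zig}.
\end{proof}

\begin{corollary}
The following statements hold.
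\begin{enumerate}
\item Yoshida's Conjecture is true.
\item For every $N\ge2$ and $(\alpha,\beta)\ne(0,0)$, the chain \eqref{H} with $\Phi(x)=\frac12x^2+\frac\alpha3x^3+\frac\beta4x^4$ has no additional first integral meromorphic on $\CC^{2N}$.
\end{enumerate}
\end{corollary}

\begin{remark}
The hypotheses on $\Phi$ cannot be dropped. For $k\le2$ the system separates into normal modes. For $\Phi(x)=e^x$ it is an integrable generalized Toda lattice \cite{Bo}.
\end{remark}

\section{Concluding remarks}

A polynomial chain \eqref{H} with $N\ge2$ has an additional meromorphic first integral exactly when its equations of motion are linear. Yoshida's Conjecture itself needs only Section \ref{s2} and Proposition \ref{oddN}. That argument works on the same invariant plane as \cite{JJ}, does not use Costin's criterion, and avoids the Diophantine question raised there.

Propositions \ref{hyp} and \ref{ell} involve only the second and third derivatives of the leading part of the potential at one Darboux point, so they can be tested on other lattices. We have not treated periodic boundary conditions, for which the Hessian may have double eigenvalues. Our results concern complex meromorphic integrals, and they make no assertion about ergodicity or about integrals that are only smooth or real analytic.

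\end{document}
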